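\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Iso}{\mathrm{Iso}\,\mathcal{C}^m}
\newcommand{\ubd}{\overline{\dim}_B}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact dimension formulae and a capacity criterion for random intersections in Cantor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ and $F$ be arbitrary Borel subsets of the $m$-ary Cantor space $\cC^m$ and let $\sigma$ be a random isometry. We determine the essential suprema of the Hausdorff, packing and upper box-counting dimensions of $E\cap\sigma(F)$, replacing inequalities of Donoven and Falconer by equalities, and we characterise the distributions of these dimensions. For Hausdorff dimension the essential supremum is $\max\{\dim_H(E\times F)-\dim_H\cC^m,0\}$. The other two are given by an explicit capacity, and are not determined by the bi-Lipschitz types of $E$ and $F$. The probability that $E\cap\sigma(F)$ is non-empty lies between the capacity of $E\times F$ and twice that capacity, and both constants are optimal. The capacity estimate rests on the real zeros of rook polynomials, and the lower bounds for the dimensions come from conditioning the graph of $\sigma$ to pass through a given point.
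\end{abstract}

\section{Introduction}

Two subsets of an $n$-dimensional space, placed in general position, are expected to meet in a set whose dimension is the sum of their dimensions less $n$. For fractal subsets of $\mathbb{R}^n$, theorems of this kind go back to Mattila \cite{Mat84} and Kahane \cite{Kah}; see the survey \cite{MatSurvey}, and \cite{PST} for recent work on rigid motions. Donoven and Falconer \cite{DF} took up the question in the Cantor space $\cC^m=\{1,\ldots,m\}^\N$, $m\geq2$. Here $r\in(0,1)$ is fixed, and $d(x,y)=r^k$ when the longest common prefix of $x$ and $y$ has length $k$. The space has dimension $D=-\log m/\log r$, and its isometry group $\Iso$ is compact, with Haar probability measure $\bP$. They proved that, for Borel sets $E,F\subset\cC^m$,
\begin{align}
\ubd(E\cap\sigma(F))&\leq\max\{\ubd E+\ubd F-D,0\}\quad\text{almost surely},\label{df1}\\
\dim_H(E\cap\sigma(F))&\leq\max\{\dim_HE+\ubd F-D,0\}\quad\text{almost surely},\label{df2}\\
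\esssup_\sigma\dim_H(E\cap\sigma(F))&\geq\max\{\dim_HE+\dim_HF-D,0\}.\label{df3}
\end{align}
Each of these bounds can differ from the true essential supremum, and they do not decide whether the sets meet in the critical case. We know of no subsequent sharpening. In this paper we find the true values for all Borel sets, together with the value for packing dimension and a necessary and sufficient condition for intersection.

We work in $X=\cC^m\times\cC^m$ with the maximum metric. The graph of $\sigma$ is the compact set $\Gamma=\Gamma_\sigma=\{(\sigma(y),y):y\in\cC^m\}$, and the first coordinate maps $\Gamma\cap(E\times F)$ isometrically onto $E\cap\sigma(F)$. For Borel $A\subset X$ put
\[p(A)=\bP(\Gamma\cap A\neq\emptyset).\]
Write $[v]$ for the set of sequences with prefix $v$. A \emph{level-$k$ square} is a set $Q=[v]\times[w]$ with $v,w$ words of length $k$, and its \emph{children} are $Q_{ij}=[vi]\times[wj]$. Let $\cQ_k$ be the family of level-$k$ squares. For a finite Borel measure $\lambda$ on $X$ set
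\[\partial_{ij}\lambda(Q)=\lambda(Q_{ij})-\frac1m\sum_{l}\lambda(Q_{il})-\frac1m\sum_{l}\lambda(Q_{lj})+\frac{\lambda(Q)}{m^2},\]
and define the \emph{energy} of $\lambda$ and the \emph{capacity} of a Borel set $A$ by
\begin{gather}
\cE(\lambda)=\lambda(X)^2+\sum_{k=0}^\infty\frac{m^{k+2}}{m-1}\sum_{Q\in\cQ_k}\sum_{i,j=1}^m\big(\partial_{ij}\lambda(Q)\big)^2,\label{energy}\\
\capa A=\sup\{1/\cE(\lambda):\lambda(A)=\lambda(X)=1\},\qquad\capa\emptyset=0.\nonumber
\end{gather}
Next let
\[S_n(A)=\sum_{Q\in\cQ_n}\capa(A\cap Q),\qquad\Delta(A)=\limsup_{n\to\infty}\frac{\log^+S_n(A)}{-n\log r}.\]
The three quantities that appear in our formulae are
\begin{align*}
\Delta_H(A)&=\max\{\dim_HA-D,0\},\\
\Delta_P(A)&=\inf\Big\{\sup_j\Delta(A_j):A\subset\bigcup_{j=1}^\infty A_j\Big\},\\
\Delta_B(A)&=\sup_{\epsilon>0}\ \inf\{\Delta(A\setminus G):\capa G<\epsilon\},
\end{align*}
where the sets $A_j$ and $G$ are Borel. The empty set is given dimension $0$. Our main results are as follows.

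\begin{thm}\label{main}
Let $E,F\subset\cC^m$ be Borel sets and let $A=E\times F$. Then
\begin{itemize}
\item[$(i)$] $\capa A\leq\bP(E\cap\sigma(F)\neq\emptyset)\leq2\capa A$,
\item[$(ii)$] $\esssup_\sigma\dim_H(E\cap\sigma(F))=\max\{\dim_H(E\times F)-D,0\}$,
\item[$(iii)$] $\esssup_\sigma\dim_P(E\cap\sigma(F))=\Delta_P(A)$,
\item[$(iv)$] $\esssup_\sigma\ubd(E\cap\sigma(F))=\Delta_B(A)$.
\end{itemize}
For every $m$, both constants in $(i)$ are optimal. All four statements hold for any Borel set $A\subset X$, with $\Gamma\cap A$ in place of $E\cap\sigma(F)$ and $A$ in place of $E\times F$.
\end{thm}

\begin{thm}\label{law}
Let $(\dim,\Delta_*)$ be one of the pairs $(\dim_H,\Delta_H)$, $(\dim_P,\Delta_P)$, $(\ubd,\Delta_B)$. For every Borel set $A\subset X$ and every $s\geq0$,
\[\bP\big(\dim(\Gamma\cap A)>s\big)=\inf\{p(G):G\text{ Borel},\ \Delta_*(A\setminus G)\leq s\}.\]
In particular this probability lies between $c$ and $2c$, where $c=\inf\{\capa G:\Delta_*(A\setminus G)\leq s\}$.
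\end{thm}

Since $\dim_HE+\dim_HF\leq\dim_H(E\times F)\leq\dim_HE+\dim_PF$, part $(ii)$ contains \eqref{df2} and \eqref{df3}. A level-$n$ square has capacity $m^{-n}$, so $\Delta_B(A)\leq\Delta(A)\leq\max\{\ubd A-D,0\}$, and $(iv)$ contains \eqref{df1}. The formulae in $(iii)$ and $(iv)$ are evaluated for homogeneous sets in Proposition \ref{homog}. They cannot be replaced by expressions in the usual dimensions of $E$, $F$ and $E\times F$. Indeed, Example \ref{shift} gives a compact set $E$ and a similar copy $F$ of $E$ such that $E\cap\sigma(E)$ is almost surely empty, while $E\cap\sigma(F)$ has packing dimension $D$ for every $\sigma$.

The model for $(i)$ is the theorem of Lyons \cite{Lyons}, which estimates survival probabilities for independent percolation on a tree by a capacity, within a factor $2$; see also \cite{BPP}. That theorem does not apply to $\Gamma$, which retains exactly one child in each row and column of a square. For instance $\Gamma$ always meets $\{x\}\times\cC^m$, a set whose $D$-dimensional Riesz capacity is zero. The subtraction of row and column means in \eqref{energy} accounts for this. Part $(ii)$ is the easiest: it follows the covering and martingale arguments of \cite{DF}, with a measure on $E\times F$ that need not be a product. The closest precedent for $(iii)$ is the formula of Falconer and J\"arvenp\"a\"a \cite{FJ} for parallel sections of a subset of $\mathbb{R}^n$, in which local projections play the part of our local capacities. Distinct parallel planes are disjoint, whereas the graphs $\Gamma_\sigma$ overlap. We deal with this by a capacitary estimate for conditioned isometries, Lemma \ref{palm}.

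We finish this section with notation and standard facts. Let $N_n(Y)$ be the number of level-$n$ squares meeting $Y\subset X$. Call $Y$ \emph{$t$-small} if $N_n(Y)\leq cr^{-nt}$ for some $c$ and all $n$. Then $\ubd Y$ is the infimum of the $t>0$ for which $Y$ is $t$-small, and $\dim_PY$ is the infimum of the $t>0$ for which $Y$ is a countable union of $t$-small sets. Frostman's lemma says that if $A$ is Borel and $\dim_HA>t>0$, then some compact subset of $A$ carries a probability measure with $\lambda(Q)\leq cr^{kt}$ for all $k$ and $Q\in\cQ_k$. For these facts and the product inequalities above see \cite{Fal,MatBook}. The Euclidean versions apply because a power of $d$ is bi-Lipschitz equivalent to the metric of a Cantor subset of the line.

Every isometry is given by a family of permutations $\pi_w$ of $\{1,\ldots,m\}$, indexed by finite words, through $\sigma(y)_{k+1}=\pi_{y_1\ldots y_k}(y_{k+1})$. Under $\bP$ these permutations are independent and uniform. Let $\cF_k$ be generated by the $\pi_w$ with $|w|<k$, and let $\Gamma_k$ be the family of the $m^k$ level-$k$ squares that meet $\Gamma$. Then $\bP(Q\in\Gamma_k)=m^{-k}$ for $Q\in\cQ_k$. If $Q=[v]\times[w]\in\Gamma_k$, its children in $\Gamma_{k+1}$ are the $Q_{\pi_w(j)j}$, and $\sigma(wy)=v\sigma_w(y)$ for an isometry $\sigma_w$. The $\sigma_w$ with $|w|=k$ have law $\bP$ and are independent of each other and of $\cF_k$. We write $A^Q$ and $\lambda^Q$ for the images of $A\cap Q$ and $\lambda|_Q$ under the map $Q\to X$ that deletes the prefixes $v,w$.

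We complete $\bP$, so that analytic sets are measurable \cite{Kec}. This covers the events $\{\Gamma\cap A\neq\emptyset\}$, and hence those involving $N_n(\Gamma\cap A)$. By Frostman's lemma, $\{\dim_H(\Gamma\cap A)>s\}$ is the projection of a Borel set of pairs $(\sigma,\lambda)$, so it too is analytic. The measurability of $\dim_P(\Gamma\cap A)$ will follow from Lemma \ref{select}.

\section{Intersection Probability: Lower Bound}

In this section we identify the energy as a second moment. For a finite measure $\lambda$ on $X$ define
\[W_n(\lambda)=m^n\sum_{Q\in\Gamma_n}\lambda(Q).\]
For product measures this is the martingale used in \cite{DF}.

\begin{lem}\label{mart}
$\{W_n(\lambda),\cF_n\}$ is a non-negative martingale with mean $\lambda(X)$, and $\bE(W_n(\lambda)^2)$ increases to $\cE(\lambda)$.
\end{lem}

\begin{proof}
From the definition of $\partial_{ij}$,
\[W_{k+1}(\lambda)-W_k(\lambda)=m^{k+1}\sum_{Q=[v]\times[w]\in\Gamma_k}\ \sum_j\partial_{\pi_w(j)j}\lambda(Q).\]
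The matrix $a_{ij}=\partial_{ij}\lambda(Q)$ has zero row and column sums, so $\sum_{i'\neq i,\,j'\neq j}a_{i'j'}=a_{ij}$. For a uniform permutation $\pi$, the sum $\sum_ja_{\pi(j)j}$ therefore has mean zero and variance
\[\Big(\frac1m+\frac1{m(m-1)}\Big)\sum_{i,j}a_{ij}^2=\frac1{m-1}\sum_{i,j}a_{ij}^2,\]
which is Hoeffding's variance formula. Distinct squares of $\Gamma_k$ have distinct words $w$, so their contributions are independent given $\cF_k$. Thus $W_n(\lambda)$ is a martingale, and since $\bP(Q\in\Gamma_k)=m^{-k}$, the second moment of its $k$th increment is the $k$th term of the series in \eqref{energy}.
\end{proof}

When $\cE(\lambda)<\infty$ we write $W(\lambda)$ for the limit of the martingale, which exists almost surely and in $L^2$. The lemma shows that $\cE$ is increasing in $\lambda$, convex, homogeneous of degree $2$ and weakly lower semicontinuous. In particular, if $\cE(\lambda)<\infty$ then
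\begin{equation}\label{charge}
\lambda(B)^2\leq\cE(\lambda)\capa B
\end{equation}
for every Borel set $B$, as we see by normalising $\lambda|_B$. For $Q=[v]\times[w]\in\cQ_k$, the variable $W_{k+n}(\lambda|_Q)$ equals $m^k\one_{\{Q\in\Gamma_k\}}$ times $W_n(\lambda^Q)$ evaluated at $\sigma_w$. Hence
\begin{equation}\label{scale}
\cE(\lambda|_Q)=m^k\cE(\lambda^Q),\qquad\capa(A\cap Q)=m^{-k}\capa A^Q.
\end{equation}
Removing row and column means is an orthogonal projection on matrices, so $\sum_{i,j}(\partial_{ij}\lambda(Q))^2\leq\sum_{i,j}\lambda(Q_{ij})^2$. With \eqref{energy} and \eqref{scale} this gives
\[\cE(\lambda|_Q)\leq2\sum_{l\geq k}m^l\sum_{Q'\in\cQ_l,\,Q'\subset Q}\lambda(Q')^2\qquad(Q\in\cQ_k).\]
Consequently, if $t>0$ and $\lambda(Q')\leq cr^{l(D+t)}$ for all $l$ and $Q'\in\cQ_l$, then
\begin{equation}\label{frost}
\cE(\lambda|_Q)\leq\frac{2c}{1-r^t}\,\lambda(Q)\,r^{kt}\qquad(Q\in\cQ_k).
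\end{equation}

For compact $K\subset X$ let $K_n$ be the union of the level-$n$ squares meeting $K$. By compactness, $p(K_n)$ decreases to $p(K)$.

\begin{prop}\label{hitlow}
$p(A)\geq\capa A$ for every Borel set $A\subset X$.
\end{prop}

\begin{proof}
Let $\lambda$ be a probability measure on $A$ of finite energy and let $K\subset A$ be compact. If $W_n(\lambda|_K)>0$ then $\Gamma$ meets $K_n$. By the Cauchy--Schwarz inequality, $\lambda(K)^2\leq\cE(\lambda)p(K_n)$. Let $n\to\infty$ and then let $\lambda(K)\to1$.
\end{proof}

\section{Intersection Probability: Upper Bound}

The upper bound is proved by induction on the level. The inductive step, with the optimal constant, needs the following inequality.

\begin{lem}\label{rook}
Let $(p_{ij})$ be an $m\times m$ matrix with entries in $[0,1]$ and let $\pi$ be a uniform permutation. Given $\pi$, let $Z$ be a sum of independent $\{0,1\}$-valued variables with means $p_{\pi(1)1},\ldots,p_{\pi(m)m}$. Put $f_k=\bE\big(Z(Z-1)\cdots(Z-k+1)\big)$. Then
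\[(2f_1+f_2)\,\bP(Z\geq1)\leq2f_1^2.\]
\end{lem}

\begin{proof}
Let $\rho_k$ be the sum of the products of $k$ entries of the matrix lying in distinct rows and distinct columns, with $\rho_0=1$. Then $f_k=\rho_k/\binom mk$ for $k\leq m$, and $f_k=0$ for $k>m$. The Heilmann--Lieb theorem \cite{HL} states that the generating polynomial of the matchings of a graph with non-negative edge weights has only real zeros. Applied to the complete bipartite graph with weights $p_{ij}$, it shows that $\sum_k\rho_kx^k=\prod_{i=1}^m(1+t_ix)$ for some $t_i\geq0$. So $f_1,\ldots,f_m$ are the elementary symmetric means of $t_1,\ldots,t_m$, and Newton's inequalities \cite[Theorem 51]{HLP} give
\[f_2\leq f_1^2,\qquad f_1f_3\leq f_2^2.\]
We may assume $f_1>0$. With $\theta=f_2/f_1$ we have $\theta\leq f_1$ and $f_3\leq\theta^2f_1$, and we must show that $(1+\theta/2)\bP(Z\geq1)\leq f_1$.

\medskip\noindent{\it Case 1}: $\theta\leq1$. For integers $Z\geq0$,
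\[\one_{\{Z\geq1\}}\leq1+\tfrac16(Z-1)(Z-2)(Z-3)=Z-\tfrac12Z(Z-1)+\tfrac16Z(Z-1)(Z-2).\]
Hence $\bP(Z\geq1)\leq f_1(1-\theta/2+\theta^2/6)$, and
\[(1+\theta/2)(1-\theta/2+\theta^2/6)=1+\theta^2(\theta-1)/12\leq1.\]

\noindent{\it Case 2}: $1\leq\theta\leq2$. We use instead
\[\one_{\{Z\geq1\}}\leq1+\tfrac1{12}(Z-1)(Z-3)(Z-4)=Z-\tfrac5{12}Z(Z-1)+\tfrac1{12}Z(Z-1)(Z-2).\]
Hence $\bP(Z\geq1)\leq f_1(1-5\theta/12+\theta^2/12)$, and
\[(1+\theta/2)(1-5\theta/12+\theta^2/12)=1+\theta(\theta-1)(\theta-2)/24\leq1.\]

\noindent{\it Case 3}: $\theta\geq2$. Here $1+\theta/2\leq\theta\leq f_1$.
\end{proof}

\begin{prop}\label{hitup}
$p(A)\leq2\capa A$ for every Borel set $A\subset X$.
\end{prop}

\begin{proof}
We claim that every compact set $A$ carries a measure $\lambda$ with
\begin{equation}\label{claim}
\lambda(X)=p(A),\qquad\cE(\lambda)\leq2p(A).
\end{equation}
First let $A$ be a union of level-$n$ squares. If $A=\emptyset$ take $\lambda=0$, and if $A=X$ take the uniform measure, which has energy $1$. This settles $n=0$.

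Now let $n\geq1$ and $A\neq\emptyset$. For each level-$1$ square $X_{ij}$ put $A_{ij}=A^{X_{ij}}$ and $p_{ij}=p(A_{ij})$. By induction there is a measure $\lambda_{ij}$ satisfying \eqref{claim} for $A_{ij}$. Let $\pi$ be the permutation at the empty word, and let $Z$ be the number of $j$ for which the graph of $\sigma_j$ meets $A_{\pi(j)j}$. Then $Z$ is as in Lemma \ref{rook}, and $p(A)=\bP(Z\geq1)>0$.

Define a measure $\mu$ on $A$ by $\mu^{X_{ij}}=\lambda_{ij}/m$. Its mass is $m^{-1}\sum p_{ij}=f_1$. Moreover $W_{l+1}(\mu)$ is the sum over $j$ of the variables $W_l(\lambda_{\pi(j)j})$ evaluated at $\sigma_j$, and these are independent given $\pi$. Therefore
\[\cE(\mu)=\bE\Big(\sum_j\cE(\lambda_{\pi(j)j})+\sum_{j\neq j'}p_{\pi(j)j}\,p_{\pi(j')j'}\Big)\leq2f_1+f_2.\]
By Lemma \ref{rook}, $\lambda=p(A)\mu/f_1$ satisfies \eqref{claim}. This completes the induction.

For a general compact set $K$, take a weak limit point of the measures just constructed on the $K_n$. It is carried by $K$, and satisfies \eqref{claim} by lower semicontinuity. Normalising it gives $p(K)\leq2\capa K$.

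Finally, extend $p$ to all subsets of $X$ by using outer probability. It is monotone and continuous along increasing unions, and for compact $K$ the open sets $K_n$ satisfy $p(K_n)\to p(K)$. Choquet's capacitability theorem \cite[Theorem 30.13]{Kec} says that for such a set function and a Borel set $A$, $p(A)$ is the supremum of $p(K)$ over compact $K\subset A$. The result follows.
\end{proof}

Propositions \ref{hitlow} and \ref{hitup} prove Theorem \ref{main}$(i)$. The optimality of the constants is shown in Example \ref{sharp}.

\section{Dimensions: Upper Bounds}

The upper bounds for the dimensions now follow from first moments.

\begin{prop}\label{upper}
Let $A\subset X$ be Borel and let $(\dim,\Delta_*)$ be one of the pairs in Theorem \ref{law}. Then $\dim(\Gamma\cap A)\leq\Delta_*(A)$ almost surely.
\end{prop}

\begin{proof}
Let $t>\Delta_H(A)$. For each $l\geq1$, cover $A$ by squares whose diameters $d(Q)$ satisfy $\sum d(Q)^{D+t}\leq2^{-l}$. A square meets $\Gamma$ with probability $d(Q)^D$. So the sum of $d(Q)^t$ over the squares of the $l$th cover that meet $\Gamma$ has expectation at most $2^{-l}$, and tends to $0$ almost surely. Thus $\dim_H(\Gamma\cap A)\leq t$ almost surely.

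For any Borel set $B$, Proposition \ref{hitup} gives
\[\bE\big(N_n(\Gamma\cap B)\big)=\sum_{Q\in\cQ_n}p(B\cap Q)\leq2S_n(B).\]
If $t>\Delta(B)$, then $\sum_nr^{nt}N_n(\Gamma\cap B)$ has finite expectation. Hence
\begin{equation}\label{basic}
\ubd(\Gamma\cap B)\leq\Delta(B)\quad\text{almost surely}.
\end{equation}
Applying \eqref{basic} to the members of a countable cover of $A$ gives the bound for packing dimension.

Lastly let $t>\Delta_B(A)$ and $\epsilon>0$, and choose $G$ with $\capa G<\epsilon$ and $\Delta(A\setminus G)<t$. With probability at least $1-2\epsilon$ the graph misses $G$. So by \eqref{basic}, $\ubd(\Gamma\cap A)<t$ with probability at least $1-2\epsilon$. Let $\epsilon\to0$.
\end{proof}

\section{Hausdorff Dimension: Lower Bound}

All three lower bounds use the law of $\sigma$ conditioned on a point of its graph. This is a form of the size-biasing familiar from multiplicative cascades \cite{KP}. For $z=(x,y)\in X$ let $\bP_z$ be the law under which the $\pi_w$ are independent, each $\pi_{y_1\ldots y_k}$ is uniform among the permutations taking $y_{k+1}$ to $x_{k+1}$, and all the others are uniform. Then $\bP_z(z\in\Gamma)=1$. If $\Lambda\in\cF_n$ and $z\in Q\in\cQ_n$, then
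\begin{equation}\label{cond}
\bP_z(\Lambda)=m^n\,\bP(\Lambda\cap\{Q\in\Gamma_n\}).
\end{equation}
By the monotone class theorem, $z\mapsto\bP_z(\{\sigma:(\sigma,z)\in R\})$ is Borel for every Borel set $R\subset\Iso\times X$. Each $\bP_z$ is singular with respect to $\bP$, so we apply it only to Borel events.

\begin{lem}\label{palm}
Let $\Lambda\subset\Iso$ be Borel. If $\cE(\lambda)<\infty$ then
\begin{equation}\label{palmid}
\int\bP_z(\Lambda)\,\mathrm{d}\lambda(z)=\bE\big(W(\lambda)\one_\Lambda\big).
\end{equation}
For every $\eta>0$,
\begin{equation}\label{weak}
\capa\{z:\bP_z(\Lambda)\geq\eta\}\leq\eta^{-2}\,\bP(\Lambda).
\end{equation}
\end{lem}

\begin{proof}
For $\Lambda\in\cF_n$, \eqref{cond} shows that the integral equals $\bE(W_n(\lambda)\one_\Lambda)=\bE(W(\lambda)\one_\Lambda)$. Both sides of \eqref{palmid} are finite measures in $\Lambda$, so they agree on all Borel sets. If $\lambda$ is a probability measure of finite energy on the set in \eqref{weak}, then
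\[\eta\leq\bE(W(\lambda)\one_\Lambda)\leq\big(\cE(\lambda)\bP(\Lambda)\big)^{1/2},\]
which gives \eqref{weak}.
\end{proof}

For Borel sets $A\subset X$ and $\Lambda\subset\Iso$, and for $\eta>0$, write
\[A(\Lambda,\eta)=\{z\in A:\bP_z(\Lambda)\geq\eta\}.\]
The lower bounds are contained in the next statement.

\begin{prop}\label{lower}
Let $A\subset X$ be Borel, let $s\geq0$, and let $(\dim,\Delta_*)$ be one of the pairs in Theorem \ref{law}. There is a Borel subset $\Lambda$ of the event $\{\dim(\Gamma\cap A)\leq s\}$, with the same probability as that event, such that $\Delta_*(A(\Lambda,\eta))\leq s$ for all $\eta>0$.
\end{prop}

\begin{proof}[Proof for Hausdorff dimension]
Take any Borel subset $\Lambda$ with the same probability. Suppose that $\dim_HA(\Lambda,\eta)>D+t$ with $t>s$. By Frostman's lemma there is a probability measure $\lambda$ on a compact set $K\subset A(\Lambda,\eta)$ for which \eqref{frost} holds. Put $\tau(Q)=W(\lambda|_Q)$ for each square $Q$. Almost surely $\tau$ is additive over children, and vanishes on squares that miss $\Gamma$ or $K$. So it extends to a measure on $\Gamma\cap K$ of mass $W(\lambda)$. For $s<u<t$,
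\[\bE\Big(\iint\frac{\mathrm{d}\tau(z)\,\mathrm{d}\tau(z')}{d(z,z')^u}\Big)\leq\sum_{k=0}^\infty r^{-ku}\sum_{Q\in\cQ_k}\cE(\lambda|_Q)\leq\frac{2c}{1-r^t}\sum_{k=0}^\infty r^{k(t-u)}<\infty.\]
A set carrying a non-zero finite measure of finite $u$-energy has Hausdorff dimension at least $u$ \cite[Section 4.3]{Fal}. Therefore $W(\lambda)=0$ almost surely on $\Lambda$. But \eqref{palmid} gives $\bE(W(\lambda)\one_\Lambda)\geq\eta$, a contradiction.
\end{proof}

\section{Box-Counting and Packing Dimensions: Lower Bounds}

For these dimensions we start from economical covers of the random set $\Gamma\cap A$, and convert them into deterministic sets on which $\Delta$ is small.

Call a map $\sigma\mapsto K(\sigma)$ into the compact subsets of $X$ \emph{$t$-admissible} if $\{K\cap Q\neq\emptyset\}$ is a Borel event for every square $Q$, and there is a constant $c$ with $N_n(K(\sigma))\leq cr^{-nt}$ for all $n$ and $\sigma$. The set $\{(\sigma,z):z\in K(\sigma)\}$ is then Borel.

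\begin{lem}\label{transfer}
If $t,\eta>0$ and $K$ is $t$-admissible, then the Borel set $B=\{z:\bP_z(z\in K)\geq\eta\}$ satisfies $\Delta(B)\leq t$.
\end{lem}

\begin{proof}
If $z\in B\cap Q$ then $\bP_z(K\cap Q\neq\emptyset)\geq\eta$. By \eqref{weak}, $\capa(B\cap Q)\leq\eta^{-2}\bP(K\cap Q\neq\emptyset)$. Summing over $Q\in\cQ_n$ gives $S_n(B)\leq\eta^{-2}\bE(N_n(K))\leq c\eta^{-2}r^{-nt}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower} for upper box-counting dimension]
By discarding a null set we may choose $\Lambda$ so that it, and each event $\Lambda\cap\{\Gamma\cap A\cap Q\neq\emptyset\}$, is Borel. Fix $t>s$. The Borel events
\[\Lambda_c=\Lambda\cap\{N_n(\Gamma\cap A)\leq cr^{-nt}\text{ for all }n\}\]
increase to $\Lambda$ as $c\to\infty$. Let $G_c=\{z:\bP_z(\Lambda\setminus\Lambda_c)\geq\eta/2\}$. By \eqref{weak}, $\capa G_c\to0$.

Let $K$ be the closure of $\Gamma\cap A$ on $\Lambda_c$, and the empty set elsewhere. Since squares are open, $K$ is $t$-admissible. For $z\in A(\Lambda,\eta)\setminus G_c$ we have $\bP_z(z\in\Gamma\cap A)=1$, and so
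\[\bP_z(z\in K)\geq\bP_z(\Lambda_c)\geq\eta/2.\]
Lemma \ref{transfer} gives $\Delta(A(\Lambda,\eta)\setminus G_c)\leq t$ for every $c$. Hence $\Delta_B(A(\Lambda,\eta))\leq t$, and we let $t\to s$.
\end{proof}

For packing dimension we have to choose countable covers measurably in $\sigma$. The next lemma is an almost sure version of a uniformisation theorem of Burgess and Hillard (see \cite[Section 35]{Kec}), and we prove it directly.

\begin{lem}\label{select}
Let $A\subset X$ be Borel and $t>0$. There are $t$-admissible maps $K^t_1,K^t_2,\ldots$ such that, for almost every $\sigma$, if $\Gamma_\sigma\cap A$ is a countable union of $t$-small sets then $\Gamma_\sigma\cap A\subset\bigcup_jK^t_j(\sigma)$.
\end{lem}

\begin{proof}
We may assume $A\neq\emptyset$, so there is a continuous surjection $\phi:\N^\N\to A$. For each cylinder $U\subset\N^\N$, consider the Borel events $\Lambda$ for which there is a countable family of $t$-admissible maps covering $\Gamma_\sigma\cap\phi(U)$ for every $\sigma\in\Lambda$. This class of events is closed under countable unions, so it has a member $\Lambda_U$ of maximal probability. Let $K^t_1,K^t_2,\ldots$ list the maps used for all the $\Lambda_U$, and set
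\[Y_\sigma=\phi^{-1}(\Gamma_\sigma)\setminus\bigcup\{U:\sigma\in\Lambda_U\}.\]
Each $Y_\sigma$ is closed, the set $\{(\sigma,\omega):\omega\in Y_\sigma\}$ is Borel, and
\begin{equation}\label{resid}
\Gamma_\sigma\cap A\subset\phi(Y_\sigma)\cup\bigcup_jK^t_j(\sigma).
\end{equation}
More precisely, $\Gamma_\sigma\cap\phi(U)$ is covered by the $K_j^t(\sigma)$ together with the closure $L_U(\sigma)$ of $\phi(Y_\sigma\cap U)$.

The events $\{L_U\cap Q\neq\emptyset\}$ are analytic. So for $c\in\N$ the event
\[\Lambda_{U,c}=\{L_U\neq\emptyset\text{ and }N_n(L_U)\leq cr^{-nt}\text{ for all }n\}\]
is measurable, and it is disjoint from $\Lambda_U$. The map equal to $L_U$ on $\Lambda_{U,c}$ and empty elsewhere becomes $t$-admissible when it is made empty on a suitable null set. Adding it to the $K^t_j$, we cover $\Gamma_\sigma\cap\phi(U)$ on $\Lambda_U$ and on almost all of $\Lambda_{U,c}$. By maximality, $\bP(\Lambda_{U,c})=0$.

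Now let $\sigma$ lie in none of the $\Lambda_{U,c}$, and suppose that $\Gamma_\sigma\cap A$ is covered by countably many $t$-small sets. We may take these sets closed. If $Y_\sigma\neq\emptyset$, Baire's theorem gives a cylinder $U$ such that $Y_\sigma\cap U$ is non-empty and is mapped by $\phi$ into one of them. Then $\sigma\in\Lambda_{U,c}$ for some $c$, which is excluded. So $Y_\sigma=\emptyset$, and \eqref{resid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower} for packing dimension]
The set of $\sigma$ such that
\[\Gamma_\sigma\cap A\subset\bigcup_jK^t_j(\sigma)\quad\text{for all rational }t>s\]
has analytic complement. It is contained in $\{\dim_P(\Gamma\cap A)\leq s\}$, and by Lemma \ref{select} the difference is null. In particular the latter event is measurable. Let $\Lambda$ be a Borel subset of the former with the same probability.

Let $t>s$ be rational. For $z\in A(\Lambda,\eta)$ we have $\bP_z(z\in\bigcup_jK^t_j)\geq\bP_z(\Lambda)>0$. Therefore
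\[A(\Lambda,\eta)\subset\bigcup_{j,l\geq1}\{z:\bP_z(z\in K^t_j)\geq1/l\}.\]
By Lemma \ref{transfer}, $\Delta_P(A(\Lambda,\eta))\leq t$, and we let $t\to s$.
\end{proof}

We can now prove the dimension formulae.

\begin{proof}[Proof of Theorem \ref{main}$(ii)$--$(iv)$]
Let $s$ be the essential supremum of $\dim(\Gamma\cap A)$. Proposition \ref{upper} gives $s\leq\Delta_*(A)$. The event $\Lambda$ of Proposition \ref{lower} has probability $1$. So \eqref{weak}, applied to its complement, shows that $G=\{z:\bP_z(\Lambda)<1/2\}$ has capacity zero. Also $\Delta_*(A\setminus G)\leq s$.

It remains to check that $\Delta_*(A)\leq\Delta_*(A\setminus G)$. By Frostman's lemma and \eqref{frost}, $\dim_HG\leq D$, which deals with $\Delta_H$. Since $\Delta(G)=0$, we may add $G$ to any cover of $A\setminus G$, which deals with $\Delta_P$. Finally, by \eqref{charge} no measure of finite energy charges $G$. Thus $\capa(B\setminus G)=\capa B$ and $\Delta(B\setminus G)=\Delta(B)$ for all Borel sets $B$, which deals with $\Delta_B$.
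\end{proof}

To obtain the exact distribution we need one more property of the measures $\bP_z$.

\begin{lem}\label{avoid}
Let $\Lambda\subset\Iso$ be Borel and let $G_\eta=\{z:\bP_z(\Lambda)<\eta\}$. Then
\[\lim_{\eta\to0}\bP\big(\Lambda\cap\{\Gamma\cap G_\eta\neq\emptyset\}\big)=0.\]
\end{lem}

\begin{proof}
The events decrease as $\eta$ decreases. Suppose that their intersection $\Lambda'$ has positive probability. By martingale convergence there are $n$ and an atom $T$ of $\cF_n$ with $\bP(\Lambda'\mid T)\geq27/28$. On $T$ the family $\Gamma_n$ is constant. Fix $\eta>0$, and for $Q$ in this family put $p_Q=p((G_\eta)^Q)$. Then
\[p_*:=\sum_Qp_Q\geq\bP(\Gamma\cap G_\eta\neq\emptyset\mid T)\geq1/2.\]
When $p_Q>0$, Proposition \ref{hitup} provides a probability measure $\mu_Q$ on $(G_\eta)^Q$ with $\cE(\mu_Q)\leq3/p_Q$. Define $\lambda$ on $G_\eta$ by $\lambda^Q=m^{-n}(p_Q/p_*)\mu_Q$ for these $Q$, with no mass elsewhere. It has finite energy and mass $m^{-n}$.

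Given $T$, the variable $W(\lambda)$ is a sum of independent copies of the $(p_Q/p_*)W(\mu_Q)$. Hence
\[\bE(W(\lambda)\mid T)=1,\qquad\bE(W(\lambda)^2\mid T)\leq1+3/p_*\leq7.\]
By the Cauchy--Schwarz inequality, $\bE(W(\lambda)\one_\Lambda\mid T)\geq1-(7/28)^{1/2}=1/2$. Now \eqref{palmid} gives $\bP(T)/2\leq\int\bP_z(\Lambda)\,\mathrm{d}\lambda(z)\leq\eta$. Since $T$ does not depend on $\eta$, this is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
If $\Delta_*(A\setminus G)\leq s$, then by Proposition \ref{upper} we have $\dim(\Gamma\cap A)\leq s$ almost surely on the event that $\Gamma$ misses $G$. So $\bP(\dim(\Gamma\cap A)>s)\leq p(G)$.

Conversely, take $\Lambda$ from Proposition \ref{lower} and $G_\eta$ from Lemma \ref{avoid}. Then $A\setminus G_\eta=A(\Lambda,\eta)$, so $\Delta_*(A\setminus G_\eta)\leq s$, and
\[\limsup_{\eta\to0}p(G_\eta)\leq1-\bP(\Lambda)=\bP(\dim(\Gamma\cap A)>s).\]
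The last assertion follows from Theorem \ref{main}$(i)$.
\end{proof}

\section{Examples}

We evaluate the formulae for the homogeneous sets
\[E=\prod_{k\geq1}\{1,\ldots,a_k\},\qquad F=\prod_{k\geq1}\{1,\ldots,b_k\},\qquad1\leq a_k,b_k\leq m.\]
Put
\[M_n=\prod_{k=1}^n\frac{a_kb_k}{m},\qquad v_k=\frac{(m-a_k)(m-b_k)}{(m-1)a_kb_k},\qquad R_n=\frac1{M_n}+\sum_{k=n}^\infty\frac{v_{k+1}}{M_k}.\]
The set $A=E\times F$ meets $m^nM_n$ squares of level $n$. As usual for homogeneous sets, $\dim_HA-D$ and $\ubd A-D$ are the lower and upper limits of $\log M_n/(-n\log r)$.

\begin{prop}\label{homog}
For these sets $\capa A=1/R_0$ and
\[\Delta_P(A)=\Delta_B(A)=\limsup_{n\to\infty}\frac{\log^+(1/R_n)}{-n\log r}.\]
\end{prop}

\begin{proof}
Let $\lambda$ be the uniform probability measure on $A$. The pairs of isometries preserving $E$ and $F$ form a compact group that acts transitively on $A$ and preserves each partial sum of \eqref{energy}. Averaging any probability measure on $A$ over this group gives $\lambda$. The partial sums are convex, so $\lambda$ minimises the energy.

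If $Q\in\cQ_k$ meets $A$, then $\lambda(Q)=1/(m^kM_k)$ and
\[\sum_{i,j}(\partial_{ij}\lambda(Q))^2=\lambda(Q)^2\Big(\frac1{a_{k+1}}-\frac1m\Big)\Big(\frac1{b_{k+1}}-\frac1m\Big).\]
So the $k$th term of the series in \eqref{energy} is $v_{k+1}/M_k$, and $\cE(\lambda)=R_0$. If $R_0=\infty$, all the quantities in the statement vanish, so assume $R_0<\infty$.

For $Q\in\cQ_n$ meeting $A$, the same calculation gives $\capa A^Q=1/(M_nR_n)$. By \eqref{scale}, $S_n(A)=1/R_n$ and $\cE(\lambda|_Q)=\lambda(Q)R_n$. For any Borel set $B$, \eqref{charge} and the Cauchy--Schwarz inequality now give
\[S_n(B)\geq\sum_{Q\in\cQ_n,\ \lambda(Q)>0}\frac{\lambda(B\cap Q)^2}{\lambda(Q)R_n}\geq\frac{\lambda(B)^2}{R_n}.\]
Every countable cover of $A$ has a member of positive measure, so $\Delta_P(A)\geq\Delta(A)$. On the other hand $\Delta_P(A)\leq\Delta_B(A)$ by Theorem \ref{main}, and $\Delta_B(A)\leq\Delta(A)$ by definition.
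\end{proof}

\begin{example}\label{sharp}
Both constants in Theorem \ref{main}$(i)$ are optimal for every $m$.
\end{example}

\begin{proof}
For $E=F=\cC^m$ we have $p(A)=\capa A=1$. Next let $a_k=b_k=1$ for $k=2,4,\ldots,2n$, and $a_k=b_k=m$ otherwise. Then $1/\capa A=1+n(1-1/m)$. The numbers of squares of $\Gamma_{2i}$ meeting $A$, for $0\leq i\leq n$, form a critical Galton--Watson process whose offspring law is binomial with parameters $m$ and $1/m$. Also $p(A)$ is the probability that it survives $n$ generations. The offspring variance is $1-1/m$, so Kolmogorov's estimate \cite[Section I.9]{AN} gives $p(A)\sim2/(n(1-1/m))$. Thus $p(A)/\capa A\to2$.
\end{proof}

\begin{example}
Each of the bounds \eqref{df1}--\eqref{df3} can differ from the essential supremum.
\end{example}

\begin{proof}
Let $a_k=b_k=1$ if $3\cdot4^i<k\leq4^{i+1}$ for some $i\geq0$, and $a_k=b_k=m$ otherwise. Then $\dim_HE=2D/3$ and $\ubd E=8D/9$, so the bounds \eqref{df1} and \eqref{df2} are $7D/9$ and $5D/9$. The function $g(n)=\log_mM_n$ satisfies $g(4^i)=(4^i+2)/3$. It rises with slope $1$ on $[4^i,3\cdot4^i]$ and falls with slope $-1$ on $[3\cdot4^i,4^{i+1}]$. Hence $\Delta_H(A)=D/3$.

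When $a_{k+1}=1$ we have $v_{k+1}/M_k=1/M_{k+1}-1/M_k$, and otherwise $v_{k+1}=0$. It follows that
\[-\log_mR_n=\min\{g(n),g(4^{i+1})\}+O(1)\qquad(4^i\leq n<4^{i+1}).\]
The ratio of this minimum to $n$ is largest at $n=2\cdot4^i$, and $\Delta_P(A)=\Delta_B(A)=2D/3$. This lies strictly between $\dim_HA-D=D/3$ and $\ubd A-D=7D/9$.

For \eqref{df3}, take $m=4$ and let $(a_k,b_k)$ equal $(4,2)$ and $(2,4)$ on alternate blocks, the $i$th block being at least $i$ times as long as all the earlier ones together. Then $\dim_HE=\dim_HF=D/2$, so \eqref{df3} gives $0$, whereas $\Delta_H(A)=D/2$.
\end{proof}

Our last example shows that no bi-Lipschitz invariants of $E$, $F$ and $E\times F$ can replace the capacity in parts $(i)$, $(iii)$ and $(iv)$ of Theorem \ref{main}.

\begin{example}\label{shift}
There is a compact set $E\subset\cC^m$ such that $E\cap\sigma(E)=\emptyset$ almost surely, while the similar copy $F=\{1x:x\in E\}$ satisfies
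\[\dim_P(E\cap\sigma(F))=\ubd(E\cap\sigma(F))=D\quad\text{for every }\sigma.\]
\end{example}

\begin{proof}
We build $(a_k)$ from blocks of two kinds, used alternately and starting with the first kind. Let $M_n$ and $v_k$ refer to the pair $(E,E)$. The $i$th block of the first kind is a non-empty string of $m$'s, at least $i$ times as long as everything before it. A block of the second kind that begins after position $n$ consists of $M_n$ repetitions of the pair $(1,m)$. Each such repetition contributes $(m-1)/M_n$ to $R_0$. So $R_0=\infty$ and $\capa(E\times E)=0$, and the first claim follows from Theorem \ref{main}$(i)$.

The set $F$ is homogeneous with $b_1=1$ and $b_k=a_{k-1}$ for $k\geq2$. Since $a_1=m$ and no two consecutive $a_k$ equal $1$, we have $\max\{a_k,b_k\}=m$ for all $k$. Hence, for every $\sigma$, each square of $\Gamma_{k-1}$ meeting $E\times F$ has exactly $\min\{a_k,b_k\}$ children in $\Gamma_k$ that meet $E\times F$. So $E\cap\sigma(F)$ is isometric to $\prod_k\{1,\ldots,\min\{a_k,b_k\}\}$. The long strings of $m$'s give this homogeneous set packing and upper box-counting dimension $D$.
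\end{proof}

\end{document}
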